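# Exact Quasi Branch and Bound for Rigid Registration, and the Limits of Linear Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

The quasi branch and bound (qBnB) algorithm of Dym and Kovalsky solves rigid registration to accuracy $\epsilon$ with $C\log(1/\epsilon)$ evaluations, provided that the minimizers are non-degenerate. The constant $C$ depends on the input in an unspecified way. In this paper we remove both the hypothesis and the dependence on $\epsilon$, and study when the remaining cost is polynomial. Our variant of qBnB stops at an exact global minimizer on every input. For closest point registration its cost is polynomial in the number of points $n$ and their inverse separation. For bijective registration in 3D the same holds in expectation under Gaussian noise of inverse polynomial size. We then show that the noise cannot be dropped. There are well separated 3D clouds on which every black-box algorithm, including qBnB, needs $n^{\Omega(\log n)}$ evaluations to obtain $O(\log^2 n)$ digits. Moreover, no algorithm at all runs in time polynomial in the input length and $\log(1/\epsilon)$, unless FPT = W[1].

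## 1 Introduction

Rigid registration asks for a rigid motion $x$ and a correspondence $y$ that together minimize the mean squared distance $E(x,y)$ between two point clouds. In the *rigid closest point* (rigid-CP) problem [2], $y$ may be any map. In the *rigid-bijective* problem, also called Procrustes–Wasserstein alignment, $y$ is a bijection. Either variable is easy to optimize once the other is fixed, so global methods search the $D$-dimensional space of motions for the minimum $F^*$ of
$$F(x)=\min_y E(x,y).$$

Dym and Kovalsky [8] observed that $F$ grows at most quadratically away from a global minimizer, and built the qBnB algorithm on this fact. Their main theorem bounds its number of evaluations by $O(\epsilon^{-D/2})$ in general. If there are finitely many minimizers, all with positive definite Hessian, the bound becomes $C\log(1/\epsilon)$.

This leaves two questions. The first concerns the hypothesis. For rigid-CP it fails on an open set of inputs: a sufficiently small cloud is matched to a single point, and then every rotation is optimal. The second concerns $C$, which comes from a compactness argument. One would like it to be polynomial in the number of points. For planar bijective registration an exact polynomial algorithm was recently found [3], but that result does not cover 3D.

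We address the first question by computing the bound of a cube from a *runner-up* correspondence, after solving the problem exactly for the leading ones. The resulting algorithm always stops at an exact minimizer. For rigid-CP it needs $\tilde O((n/\rho)^D)$ evaluations, where $\rho$ is the separation of the points. For 3D bijective registration with noise level $\sigma$ it needs $\tilde O(n^3\sigma^{-3/2}/\rho)$ evaluations in expectation. Our analysis also gives a polynomial value of $C$ for the original algorithm on noisy input (Theorem 2).

The natural remaining statement is that 3D bijective registration has a polynomial $C$ without noise. We disprove it for all black-box algorithms, and for arbitrary algorithms assuming FPT ≠ W[1] (Theorem 4). Under this assumption, the exact planar result of [3] has no analogue in 3D.

## 2 Related Work

Branch and bound (BnB) methods for registration include [15, 21], with first order bounds, and [5, 8], with second order bounds. See [16] for a recent method based on concavity. Their complexity guarantees concern a positive tolerance. In [7] a qBnB algorithm with finite termination is given for smooth functions with non-degenerate minimizers. We assume neither property of $F$. Rigid-CP in fixed dimension can also be solved in polynomial time by enumerating the cells of the arrangement of all bisector constraints, so our contribution there is the guarantee for qBnB.

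Bhattacharjee, Campbell and Shome [3] prove that $n(n-1)$ bijections suffice to contain an optimal one for every planar rotation, which gives an exact $O(n^5)$ algorithm. Their 3D method is a BnB search with positive tolerance. We know of no earlier hardness result for the rigid-bijective problem in a fixed dimension, and no earlier smoothed polynomial bound for solving it exactly in 3D.

Smoothed analysis [19] has been applied to the local ICP algorithm [1] and to low rank quasi-concave minimization [13]. Friedlander [9] bounds the stability of an assignment problem by translating its optimality cones, adapting earlier joint work. We use the same device. In [9] all $n^2$ costs are perturbed, whereas we perturb only $3n$ coordinates and must control all rotations together.

Carstensen [4] showed that parametric shortest paths can have $n^{\Omega(\log n)}$ breakpoints; see also [17, 10], and [12] for assignments. Lemma 5 is a recursion in this tradition. Its additional features are that the breakpoints lie on an exact parabola and that their residues can be read at the ends of the graph. These lower bounds do not transfer automatically to registration, as the planar theorem shows. The transfer is made in Lemma 6.

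## 3 Method

### 3.1 Problem statement

Let $P=\{p_1,\dots,p_n\}$ and $Q=\{q_j\}$ be sets of at least two points in $[-1,1]^d$ with zero mean, where $d\in\{2,3\}$. Write $\|P\|^2=\sum_i\|p_i\|^2$, and let $\rho_P$ be the least distance between two points of $P$. Define $\|Q\|$ and $\rho_Q$ in the same way. Both problems minimize
$$E(R,t,y)=\frac1n\sum_i\|Rp_i+t-q_{y(i)}\|^2$$
over $R\in \mathrm{SO}(d)$, $t\in\mathbb R^d$ and the allowed maps $y$. Put $M_y=\sum_i q_{y(i)}p_i^T$ and $\bar q_y=\frac1n\sum_i q_{y(i)}$. Expanding the squares gives
$$E(R,t,y)=c_y-\tfrac2n\langle R,M_y\rangle+\|t-\bar q_y\|^2, \tag{1}$$
where $c_y$ does not depend on $R$ or $t$. For bijections $c_y$ is constant and $\bar q_y=0$, so we fix $t=0$.

As in [8], we write $R=\exp[r]$ with $[r]$ skew-symmetric, and set $x=(r,t)$ or $x=r$. In 3D this gives $D=6$ for rigid-CP and $D=3$ for the bijective problem. The cube $\mathcal C^0=[-\pi,\pi]^D$ contains a minimizer.

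Our algorithm uses only the following properties, which strengthen the notion of quasi-optimizability in [8].

**Definition 1.** Let $\mathcal Y$ be finite and let $E(\cdot,y)$ be continuous for each $y\in\mathcal Y$. The problem $\min E(x,y)$ is *exactly quasi-optimizable with constant $L$* if:

1. *Quadratic bound.* Some global minimizer $(x_*,y_*)$ with $x_*\in\mathcal C^0$ satisfies $E(x,y_*)\le F^*+L\|x-x_*\|^2$ on $\mathcal C^0$.
2. *Ranking.* Given $x$ and $k$, the $k$ best correspondences at $x$ can be listed in time polynomial in $k$ and the input size.
3. *Fitting.* Given $y$, a minimizer of $E(\cdot,y)$ can be computed.

For registration, ranking is classical [18, 14], and fitting is a $d\times d$ singular value decomposition, which we treat as exact. The constant $L$ is computed in Subsection 3.4. We count each listed correspondence as one *evaluation*.

### 3.2 Optimizing quasi-optimizable functions exactly

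**Quasi-BnB.** Cubes of generation $g$ have half-edge length $h_g=\pi2^{-g}$. Put $\Delta_g=LDh_g^2$. Up to higher order terms in $\Delta_g$, the algorithm of [8] discards a cube with center $x$ when $F(x)-\Delta_g$ exceeds the best value $\mathrm{ub}$ found so far. A cube containing a minimizer is never discarded, so a curve of minimizers makes the generations grow geometrically.

**Runner-up bounds.** Let $F_k(x)$ be the $k$-th smallest of the values $E(x,y)$, counted with multiplicity, and let $F_k=\infty$ for $k>|\mathcal Y|$. Once a correspondence has been fitted, there is no need to keep searching for it. This allows us to replace $F$ by $F_k$.

> **Algorithm 1: exact qBnB**
>
> Set $\mathrm{ub}=\infty$, $g=0$ and $\mathcal L_0=\{\mathcal C^0\}$. While $\mathcal L_g$ is not empty:
>
> 1. At the center of each cube in $\mathcal L_g$, list the $g+2$ best correspondences and fit each of them. Update $\mathrm{ub}$ and the best solution.
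> 2. For each cube in $\mathcal L_g$ whose center satisfies $F_{g+2}(x)-\Delta_g\le\mathrm{ub}$, put its $2^D$ sub-cubes in $\mathcal L_{g+1}$.
> 3. Increase $g$ by one.
>
> Return the best solution.

**Lemma 1.** *Algorithm 1 stops and returns a global minimizer. After generation $g$ we have $\mathrm{ub}\le F^*+\Delta_g$, and every cube subdivided in that generation has a center satisfying*
$$F_2(x)\le F_{g+2}(x)\le F^*+2\Delta_g. \tag{2}$$

*Proof.* Once $y_*$ has been listed, $\mathrm{ub}=F^*$. Suppose it has not been listed by the end of generation $g$, and that a cube in $\mathcal L_g$ with center $x$ contains $x_*$. Then
$$\mathrm{ub}\le F(x)\le F_{g+2}(x)\le E(x,y_*)\le F^*+\Delta_g .$$
Since $F^*\le\mathrm{ub}$, this cube is subdivided. By induction, the algorithm cannot stop before listing $y_*$, and the bound on $\mathrm{ub}$ always holds. Step 2 then gives (2).

Choose $k$ larger than the number of correspondences attaining $F^*$ at any single point of $\mathcal C^0$. By compactness $\min_{\mathcal C^0}F_k>F^*$, so (2) fails everywhere for large $g$. ∎

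### 3.3 Complexity

As $\mathcal Y$ is finite, the value of Lemma 1 lies in the bounds that follow from (2). Let $n_{\rm ex}$ be the number of evaluations of Algorithm 1, and $n_{\rm qBnB}$ that of the algorithm of [8] at accuracy $\epsilon\le1/2$. We write $\tilde O(X)$ for $O(X\log(2+X))$. All implied constants are absolute.

In a *$\sigma$-noisy instance*, $P$ is arbitrary, and $Q$ is obtained from arbitrary $n$ points $\bar Q$ in $[-1,1]^3$ by adding independent $N(0,\sigma^2)$ noise to each coordinate and re-centering. Here $0<\sigma\le1$, and $Q$ may leave the unit cube. We measure how far $P$ is from collinear by
$$\kappa^2=\|P\|^{-4}\sum_{i,k}\|p_i\times p_k\|^2 .$$

**Theorem 2** (proof in appendix). *Algorithm 1 returns an exact global minimizer of every rigid-CP and every rigid-bijective instance. Furthermore:*

*(a) For every rigid-CP instance,*
$$n_{\rm ex}=\tilde O\big((n/\rho_Q)^D\big).$$

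*(b) For every $\sigma$-noisy rigid-bijective instance in 3D,*
$$\mathbb E\,n_{\rm ex}=\tilde O\big(n^3\sigma^{-3/2}\rho_P^{-1}\big).$$

*(c) If in (b) the cloud $P$ is not collinear, then also*
$$\mathbb E\,n_{\rm qBnB}=O\big(n^{7/2}\sigma^{-3/2}\kappa^{-6}\log(1/\epsilon)\big).$$

The two clouds need not resemble each other, and they may be symmetric. In (a) and (b) there may be a continuum of minimizers.

### 3.4 Computing quasi-lower bounds

The following is a variant of the bounds in [8]. Let $\|M\|_{(2)}$ be the sum of the two largest singular values of $M$, and $\|M\|_*$ the sum of all of them. Both are norms.

**Lemma 3.** *The quadratic bound holds with $L=\|P\|\|Q\|/n$ for the bijective problem, and with $L=d$ for rigid-CP. It also holds for any finite family of energies $c_y-\frac2n\langle R,M_y\rangle$ with $\|M_y\|_{(2)}\le nL$.*

*Proof.* Let $R(\theta)$ be a geodesic starting at the optimal rotation and parameterized by angle. The non-zero singular values of $R''(\theta)$ are $1,1$. Hence $-\frac2n\langle R(\theta),M_{y_*}\rangle$ has second derivative at most $\frac2n\|M_{y_*}\|_{(2)}$. Its first derivative vanishes at $0$, so it increases by at most $\|M_{y_*}\|_{(2)}\theta^2/n$. The angle between $\exp[r]$ and $\exp[r']$ is at most $\|r-r'\|$ [11, Lemma 3.2]. Finally,
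$$\|M_y\|_{(2)}\le\|M_y\|_*\le\sum_i\|p_i\|\|q_{y(i)}\|,$$
which is at most $\|P\|\|Q\|$ for bijections and at most $nd$ for rigid-CP. By (1), the translation contributes $\|t-t_*\|^2$. ∎

## 4 Worst-case results

We now show that Theorem 2(a) has no counterpart for the 3D bijective problem.

**Black-box algorithms.** A black-box algorithm is a deterministic algorithm that is given $n$, $\epsilon$ and $L=\|P\|\|Q\|/n$. It may choose any rotation and any $k\ge1$, and receives the $k$ best correspondences there, together with their $c_y$ and $M_y$. This costs $k$ evaluations. It must output an $\epsilon$-optimal rotation for every family of energies described in the last sentence of Lemma 3. This includes the qBnB algorithm of [8], Algorithm 1, and Lipschitz BnB with constant $2L$.

**Theorem 4** (proof in appendix). *Consider rigid-bijective instances in 3D with rational coordinates and $\rho_P,\rho_Q\ge n^{-8}$.*

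*(a) There are constants $c,C>0$ such that, for infinitely many $n$, some instance and some $\epsilon\ge n^{-C\log n}$ force every black-box algorithm to make at least $n^{c\log n}$ evaluations.*

*(b) Suppose $F^*$ can be approximated within $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. Then $k$-Clique on $V$ vertices can be solved in time $2^{O(k)}V^{O(1)}$. In particular FPT = W[1].*

For the last implication see [6]. The instances in (a) have isolated, non-degenerate minimizers, so the constant in the theorem of [8] can be as large as $n^{\Omega(\log n)}$. Part (a) rules out even a bound of the form $\mathrm{poly}(n)\,\epsilon^{-o(1)}$. Its proof also shows that no black-box algorithm can replace $\sigma^{-3/2}$ in Theorem 2(b) by $\sigma^{-o(1)}$.

The proof has a combinatorial step and a geometric step. Both concern graphs with two integer weights $a_e,b_e$ on each edge. For a path or matching $\mu$ we write $a(\mu)$ and $b(\mu)$ for its total weights, and
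$$\Phi(\mu)=a(\mu)-b(\mu)^2 .$$

**A small graph that squares large integers.**

**Lemma 5.** *Let $B\ge2$ and $k\ge0$, and let $\alpha,\beta\ge B$ be coprime. There is an acyclic directed multigraph $\Gamma_k(\alpha,\beta)$, with entry vertices labelled by $\mathbb Z_\alpha$ and exit vertices labelled by $\mathbb Z_\beta$, such that:*

1. *Every path $\mu$ from entry $u$ to exit $v$ has $b(\mu)\equiv u \pmod\alpha$, $b(\mu)\equiv v\pmod\beta$ and $\Phi(\mu)\ge0$.*
2. *For every integer $Z$ with $|Z|\le B^k+\max(\alpha,\beta)$, some entry-to-exit path has $b(\mu)=Z$ and $\Phi(\mu)=0$.*

*With $Y=2^k\max(\alpha,\beta)$, the graph has size $O(2^kY^2)$ and weights at most $Y^{2k+4}$ in absolute value. It can be built in time polynomial in $Y$.*

*Proof.* For $k=0$ and each $Z$ in the stated range, take an arc from entry $Z\bmod\alpha$ to exit $Z\bmod\beta$, with $b=Z$ and $a=Z^2$.

For $k\ge1$, put $\nu=\alpha+\beta$ and let $|z|_\nu$ be the distance from $z$ to $\nu\mathbb Z$. Take a copy of $\Gamma_{k-1}(\alpha,\nu)$ with weights $(a,b)$ changed to $(\nu\beta a,\beta b)$, and a copy of $\Gamma_{k-1}(\nu,\beta)$ with weights changed to $(\nu\alpha a,\alpha b)$. Join every exit $v$ of the first to every entry $u$ of the second by an arc with
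$$b=0,\qquad a=-\alpha\beta\,|v-u|_\nu^2 .$$
Multiply the entry labels of the first copy by $\beta$, and the exit labels of the second by $\alpha$. These are the new entries and exits.

A path $\mu$ consists of paths $\mu_1,\mu_2$ in the two copies and a joining arc. Let $Z_i=b(\mu_i)$ and $\Phi(\mu_i)$ refer to the unscaled weights. Then $b(\mu)=\beta Z_1+\alpha Z_2$, which gives both congruences. The joining arc has $v\equiv Z_1$ and $u\equiv Z_2 \pmod\nu$. The identity
$$\nu(\beta Z_1^2+\alpha Z_2^2)-(\beta Z_1+\alpha Z_2)^2=\alpha\beta(Z_1-Z_2)^2$$
therefore gives
$$\Phi(\mu)=\nu\beta\,\Phi(\mu_1)+\nu\alpha\,\Phi(\mu_2)+\alpha\beta\big[(Z_1-Z_2)^2-|Z_1-Z_2|_\nu^2\big]\ge0. \tag{3}$$

Given $Z$, choose $z$ with $\alpha z\equiv Z\pmod\nu$ and $|z|\le\nu/2$. Put $Z_1=(Z-\alpha z)/\nu$ and $Z_2=Z_1+z$. Then $Z=\beta Z_1+\alpha Z_2$, and
$$|Z_i|\le|Z|/\nu+\nu/2\le B^{k-1}+\nu .$$
By induction there are paths $\mu_1,\mu_2$ for which all three terms of (3) vanish.

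All moduli in the recursion are at most $Y$. There are $2^k$ base graphs and $2^k-1$ junctions, each of size $O(Y^2)$. Each weight is at most $Y^4$ when created, and is multiplied by at most $Y^2$ per level. ∎

**Realizing a graph by point clouds.** Consider a bipartite multigraph with $m$ edges that has a perfect matching, with weights bounded in absolute value by an integer $H\ge1$. By adding isolated edges of weight zero, we may assume that $m$ exceeds any given constant. Put
$$\Lambda=1274\,m^{12},\qquad\delta=m^{-5}H^{-3},\qquad\omega=\frac{\delta^2}{4\Lambda}.$$
Let $R_Z$ be the rotation about the third axis by the angle $2\arcsin\frac{\delta Z}{4\Lambda}$. By (1), minimizing $E$ is the same as maximizing $G(R,y)=\langle R,M_y\rangle$.

**Lemma 6** (proof in appendix). *One can compute in polynomial time two rational clouds in $\mathbb R^3$ with zero mean and $n$ points each, where $m\le n=O(m^2)$. Their points have norm at most $30m^6$ and separation at least $1/(2m)$. The perfect matchings $\mu$ correspond to distinct bijections $y_\mu$, and:*

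1. $\big|\max_{R,y}G(R,y)-3\Lambda+\omega\min_\mu\Phi(\mu)\big|\le\omega/1000$, *and only the bijections $y_\mu$ can attain the maximum;*
2. $G(R_{b(\mu)},y_\mu)\ge3\Lambda-\omega\Phi(\mu)-\omega/1000$;
3. $\|M_{y_\mu}-\Lambda I\|_{\rm op}\le1$.

The idea is to draw each edge as an S-shaped chain of points enclosing zero signed area. All perfect matchings then have the same matrix $M_y$, and a tiny displacement of the points encodes the weights. In the plane, a cycle along which an optimal matching changes is a simple polygon [3], so its area cannot cancel in this way.

## 5 Future work and conclusions

Runner-up bounds make qBnB exact on all inputs. For separated clouds the cost is polynomial for rigid-CP, and polynomial in expectation for noisy 3D bijective registration. Without noise, a polynomial bound for the latter problem would imply FPT = W[1].

We have not determined its exact worst-case complexity: we prove neither NP-hardness nor a quasi-polynomial upper bound. Lemma 6 relates this question to planar projections of the Birkhoff polytope, whose maximal number of vertices is bounded in [12] only between $n^{\Omega(\log n)}$ and $2^{O(n)}$. We do not claim that the exponents in Theorem 2 are optimal, and we have not tested Algorithm 1 experimentally.

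## A Proofs

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

### A.1 Proof of Theorem 2

Exactness follows from Lemmas 1 and 3.

**Part 1: rigid-CP.** We use a one-point exchange, in the spirit of Hartigan's method for $k$-means [20]. Fix $x=(r,t)$. By (1), every $y$ satisfies
$$E(x,y)\ge F^*+\|t-\bar q_y\|^2 .$$
At fixed $x$, the energy is a sum over independent choices of $y(i)$. So $F_1(x)$ and $F_2(x)$ are attained by maps $y,y'$ that differ at exactly one index. Then $\|\bar q_y-\bar q_{y'}\|\ge\rho_Q/n$, and one of these two means is at distance at least $\rho_Q/(2n)$ from $t$. Hence
$$F_2(x)\ge F^*+\frac{\rho_Q^2}{4n^2}\qquad\text{for all }x .$$
By (2), nothing is subdivided once $2\Delta_g<\rho_Q^2/(4n^2)$. The last generation therefore has $2^g=O(n/\rho_Q)$. Summing $(g+2)2^{Dg}$ proves (a).

**Part 2: near-symmetries of $P$.** We now regard $Q$, before re-centering, as a Gaussian vector in $\mathbb R^{3n}$. For a rotation $R$, let $V_R$ be the set of unit vectors
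$$v=\big(Rp_{y^{-1}(1)},\dots,Rp_{y^{-1}(n)}\big)/\|P\|,$$
one for each bijection $y$. Let $V=\bigcup_RV_R$. Up to a term independent of $R$ and $y$, the energy is $-\frac2n\|P\|\langle v,Q\rangle$. Re-centering does not change $\langle v,Q\rangle$ and does not increase $\|Q\|$.

For $v_*\in V$, let $\mathcal V(\theta)$ be the Haar measure of $\{R:\operatorname{dist}(v_*,V_R)\le\theta\}$. By invariance, it does not depend on $v_*$. We claim that
$$\mathcal V(\theta)\le Cn\theta^2\qquad\text{and}\qquad\mathcal V(\theta)\le Cn^2\kappa^{-6}\theta^3. \tag{A.1}$$

Take $v_*\in V_I$. Draw an index $i$ with probability $\|p_i\|^2/\|P\|^2$, and put $d_i(R)=\operatorname{dist}(Rp_i,P)/\|p_i\|$. Every $R$ in our set has $\mathbb E_i\,d_i^2\le\theta^2$, so $d_i\le2\theta$ with probability at least $3/4$. For fixed $i$ and Haar random $R$, the point $Rp_i$ is uniform on a sphere, so $\{R:d_i\le t\}$ has measure at most $Cnt^2$. Fubini's theorem gives the first bound.

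For the second, draw two indices $i,k$ independently. The angle $\phi$ between $p_i$ and $p_k$ has $\mathbb E\sin^2\phi=\kappa^2$, so $\sin^2\phi\ge\kappa^2/2$ with probability at least $\kappa^2/2$. Put $t=\sqrt8\,\theta/\kappa$. By Markov's inequality, for every $R$ in our set the event
$$\sin^2\phi\ge\kappa^2/2,\qquad d_i\le t,\qquad d_k\le t$$
has probability at least $\kappa^2/4$. Now fix a pair with $\sin^2\phi\ge\kappa^2/2$. Given $Rp_i$, the point $Rp_k$ is uniform on a circle of radius at least $\kappa\|p_k\|/\sqrt2$. So $\{R:d_i,d_k\le t\}$ has measure at most $Cnt^2\cdot nt/\kappa$. Fubini's theorem gives the second bound.

**Part 3: counting nearly optimal cubes.** Fix a generation $g$, put $h=h_g$, and let $C_0$ be an absolute constant. For $k=1,2$, let $X_k$ count the cubes of generation $g$, visited or not, whose center satisfies
$$F_k(x)\le F^*+C_0Lh^2. \tag{A.2}$$
For $j\ge1$, let $S_j$ be the event $(j-1)\sqrt n\le\|Q\|<j\sqrt n$. Put $K=C_1jn/\sigma$, where $C_1$ is a sufficiently large constant. We claim that
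$$\mathbb E[X_1\mathbf 1_{S_j}]\le Ce^{-cj^2}h^{-3}\,\mathcal V(\sqrt Kh), \tag{A.3}$$
$$\mathbb E[X_2\mathbf 1_{S_j}]\le Ce^{-cj^2}h^{-3}\,\mathcal V(\sqrt Kh)\,\min\{1,\;nKh^2/\rho_P^2\}. \tag{A.4}$$

Put $\lambda=\sigma/\sqrt{3n}$. Let $f$ be the density of $Q$, and let $\tilde f$ be the Gaussian density with mean $\bar Q$ and variance $\sigma^2/(1-\frac1{3n})$ per coordinate. If $\|u\|\le\lambda$, then $\|z-u\|^2\ge(1-\frac1{3n})\|z\|^2-\sigma^2$ for all $z$. Hence
$$f(Q'-u)\le4\tilde f(Q')\qquad\text{whenever }\|u\|\le\lambda. \tag{A.5}$$
Let $S_j'$ be the $\lambda$-neighborhood of $S_j$. Since $\|\bar Q\|\le\sqrt{3n}$ and $\sigma\le1$, the Gaussian tail bound gives $\int_{S_j'}\tilde f\le Ce^{-cj^2}$.

Fix a center $x$, with rotation $R$. We ignore the null set on which $\langle\cdot,Q\rangle$ has several maximizers in $V_R$, and denote the maximizer by $v(Q)$. For $t\ge0$ define
$$T_tQ=Q+t\,v(Q).$$
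Distinct $v,v'\in V_R$ differ in at least two positions, so
$$\langle v,v-v'\rangle=\tfrac12\|v-v'\|^2\ge\frac{\rho_P^2}{3n}. \tag{A.6}$$
Thus $v(T_tQ)=v(Q)$. It follows that $T_t$ is injective and that $T_tT_s=T_{t+s}$. As an injective piecewise translation, $T_t$ preserves volume.

Let $A_x$ be the set of $Q\in S_j$ satisfying (A.2), and put $\gamma=C_0j\sqrt n\,h^2/2$. For $Q\in A_x$ we have
$$\langle v(Q),Q\rangle\ge\max_{v\in V}\langle v,Q\rangle-\gamma .$$
Take $t\in[\lambda/2,\lambda]$, and let $v_*$ be any maximizer of $\langle\cdot,T_tQ\rangle$ over $V$. Then
$$0\le\langle v_*-v(Q),T_tQ\rangle\le\gamma-\tfrac t2\|v_*-v(Q)\|^2 .$$
So $T_tA_x\subseteq D_x$, where $D_x$ is the set of $Q'\in S_j'$ all of whose maximizers in $V$ lie within $\theta_0=2\sqrt{\gamma/\lambda}$ of $V_R$.

Each $Q'$ lies in $D_x$ for at most $Ch^{-3}\mathcal V(\sqrt Kh)$ centers $x$. Indeed, fix a maximizer $v_*$ for $Q'$. Every rotation $R'$ in the cube of such a center has
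$$\operatorname{dist}(v_*,V_{R'})\le\theta_0+\sqrt3h\le\sqrt Kh .$$
On $\mathcal C^0$ we have $\|r\|\le\sqrt3\pi<2\pi$. There the exponential map is at most two-to-one, and its Jacobian, proportional to $(1-\cos\|r\|)/\|r\|^2$, is bounded below. The total volume of these cubes is therefore at most $C\mathcal V(\sqrt Kh)$, as required.

By (A.5),
$$\Pr[A_x]\le4\int_{T_tA_x}\tilde f\le4\int_{D_x}\tilde f .$$
Summing over $x$ proves (A.3).

For $k=2$ and $Q\in A_x$, the lead of $v(Q)$ over the runner-up in $V_R$ is positive and at most $\gamma$. By (A.6), $T_s$ increases this lead by at least $s\rho_P^2/(3n)$. So $T_sA_x\cap A_x=\emptyset$ for $s\ge s_0=3n\gamma/\rho_P^2$. By injectivity, $T_tA_x$ and $T_{t'}A_x$ are disjoint whenever $|t-t'|\ge s_0$. The interval $[\lambda/2,\lambda]$ contains
$$J\ge\max\Big\{1,\frac{\lambda}{2s_0}\Big\}\ge c\max\Big\{1,\frac{\rho_P^2}{nKh^2}\Big\}$$
values of $t$ with this spacing. Hence $J\Pr[A_x]\le4\int_{D_x}\tilde f$, which proves (A.4).

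**Part 4: summing over generations.** By (2), generation $g+1$ of Algorithm 1 has at most $8X_2$ cubes, with $C_0=6$. Put $h_*=\rho_P/\sqrt{nK}$. By the first bound in (A.1), the right side of (A.4) is at most
$$Ce^{-cj^2}\,\frac{(nK)^{3/2}}{\rho_P}\,\min\Big\{\frac{h_*}{h_g},\frac{h_g}{h_*}\Big\}.$$
The last factor decays geometrically on both sides of $h_*$. Multiplying by $g+3$ and summing over $g$ and $j$ proves (b).

The algorithm of [8] uses the bound $\Delta_*=2L(e^{\sqrt3h}-1-\sqrt3h)\le CLh^2$. It keeps the cube containing $x_*$, so $\mathrm{ub}\le F^*+\Delta_*$, and every cube it subdivides has $F(x)\le F^*+2\Delta_*$. Thus the next generation has at most $8X_1$ cubes, for a suitable $C_0$. It stops once $\Delta_*\le\epsilon$. On $S_j$ we have $L\le\sqrt3j$, so this takes $O(\log(j/\epsilon))$ generations. By (A.3) and the second bound in (A.1), each generation contributes at most $Ce^{-cj^2}n^2\kappa^{-6}K^{3/2}$ to the expectation. Summing over $j$ proves (c). ∎

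### A.2 Proof of Lemma 6

Matrix norms in this proof are operator norms.

**Part 1: the drawing.** Let $U,W$ be the two sides of the graph, and number the edges $e=1,\dots,m$. Give each vertex and each edge an integer height of size $O(m)$, with any two heights differing by at least $2$. Choose them so that $z_u<z_e<z_w$ for all $u\in U$, all edges $e$ and all $w\in W$, with $z_u,z_e$ even and $z_w$ odd. Put $\hat z=(0,0,1)$ and
$$\xi_e=\frac{(m^2-e^2,\;2me,\;0)}{m^2+e^2}.$$
These unit vectors satisfy $\langle\xi_e,\xi_f\rangle\ge0$ and $\|\xi_e-\xi_f\|\ge1/m$ for $e\ne f$.

For the edge $e=uw$, let $(x,z)$ denote the point $x\xi_e+z\hat z$. Put $x_+=2(z_w-z_e)$ and $x_-=2(z_e-z_u)$, and draw the lattice path
$$(0,z_u)\to(x_+,z_u)\to(x_+,z_e)\to(-x_-,z_e)\to(-x_-,z_w)\to(0,z_w).$$
Put each lattice point of the path in $P$ if $x+z$ is even, and in $Q$ otherwise. Different paths meet only at common end vertices. This gives $O(m^2)$ points of norm $O(m)$.

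Consider distinct points $(x,z)$ and $(x',z')$ on the paths of $e$ and $f$. There are two cases.

- If $e=f$ or $xx'=0$, their squared distance is the integer $(x-x')^2+(z-z')^2$. Since the heights are $2$-separated and $x_\pm\ge4$, it equals $1$ only for consecutive points of one path.
- Otherwise their squared distance is at least $(|x|-|x'|)^2+(z-z')^2+m^{-2}$. If one point is in $P$ and the other in $Q$, the first two terms have an odd sum.

So all distances are at least $1/m$. Also, a point of $P$ and a point of $Q$ have squared distance $1$ if they are consecutive on a path, and at least $1+m^{-2}$ otherwise.

Call a bijection *legal* if it pairs only consecutive points. Each path $v_0,\dots,v_l$ has odd length. A legal bijection uses either its pairs $v_0v_1,v_2v_3,\dots,v_{l-1}v_l$, which cover both ends, or its pairs $v_1v_2,\dots,v_{l-2}v_{l-1}$, which cover neither. The edges of the first kind form a perfect matching $\mu$. Every perfect matching arises in this way from exactly one legal bijection $y_\mu$.

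**Part 2: all legal bijections have the same matrix.** Let $\chi$ be the linear map on $3\times3$ matrices with $\chi(qp^T)=p\times q$. It determines the skew-symmetric part of a matrix. Let $D_e$ be the sum of $qp^T$ over the pairs of the first kind on the path of $e=uw$, minus the sum over the pairs of the second kind. Then
$$\chi(D_e)=\sum_{i=0}^{l-1}v_i\times v_{i+1}.$$
This is twice the vector area of the path, closed along the axis. It vanishes because the two lobes have opposite orientations and equal areas $x_+(z_e-z_u)=x_-(z_w-z_e)$.

The symmetric part of $qp^T$ is $\frac12\big(pp^T+qq^T-(q-p)(q-p)^T\big)$. In the alternating sum, the first two terms telescope. The third cancels along each straight segment of even length. Only the fourth segment has odd length, and it is vertical. Therefore
$$D_e=\tfrac12(z_u^2+z_w^2-1)\,\hat z\hat z^T .$$
The sum of $D_e$ over a perfect matching does not depend on the matching. So all legal bijections have the same matrix, which we call $M_0$.

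**Part 3: weights and anchors.** On the path of each edge $e$, move the point $v_1\in Q$ by
$$\zeta_e=\tfrac12\big(\omega a_e\,\xi_e-\delta b_e\,\hat z\times\xi_e\big),\qquad\|\zeta_e\|\le\delta H .$$
Under $y_\mu$, its partner is $v_0$ if $e\in\mu$, and $v_2=v_0+2\xi_e$ otherwise. The matrix of $y_\mu$ thus becomes $M_1+N_\mu$, where $M_1=M_0+\sum_e\zeta_ev_2(e)^T$ and $N_\mu=-2\sum_{e\in\mu}\zeta_e\xi_e^T$. We have $\|M_1\|=O(m^4)$, and
$$\operatorname{tr}N_\mu=-\omega a(\mu),\qquad\chi(N_\mu)=\delta b(\mu)\hat z,\qquad\|N_\mu\|\le2m\delta H. \tag{A.7}$$

Add nine anchor points $o_i$ to $P$, three on each coordinate axis, with coordinates $m^6$ times
$$(4,23,-27),\qquad(7,21,-28),\qquad(12,17,-29)$$
on the three axes respectively. Each triple has sum $0$ and sum of squares $1274$. So $\sum o_i=0$ and $\sum o_io_i^T=\Lambda I$, and any two of the nine norms differ by at least $m^6$. Let $S$ be the sum of the points now in $Q$, and add to $Q$ the anchors
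$$o_i'=(I-M_1/\Lambda)\,o_i-S/9 .$$
Then $\|o_i'-o_i\|=O(m^3)$, the cloud $Q$ has zero mean, and $\sum o_i'o_i^T=\Lambda I-M_1$. Extend $y_\mu$ by $o_i\mapsto o_i'$. We obtain
$$M_{y_\mu}=\Lambda I+N_\mu,$$
which proves item 3.

Since $Q$ has zero mean, translating $P$ changes none of the matrices $M_y$. We may therefore center $P$ at the end. The bounds on norms and separation hold for large $m$.

**Part 4: optimizing the rotation.** Let $[s]_\times$ be the matrix of $p\mapsto s\times p$. Every rotation has the form
$$R=I+2\sqrt{1-\|s\|^2}\,[s]_\times+2[s]_\times^2,\qquad\|s\|\le1,$$
which is the rotation about $s$ by the angle $2\arcsin\|s\|$. For any matrix $N$,
$$\langle R,\Lambda I+N\rangle=3\Lambda+\operatorname{tr}N+2\sqrt{1-\|s\|^2}\,\langle s,\chi(N)\rangle-4(\Lambda+\eta)\|s\|^2,$$
where $|\eta|\le\|N\|$ and $\|\chi(N)\|\le2\|N\|$.

Suppose $\|N\|\le\Lambda/10$. The last two terms sum to at most $\|\chi(N)\|^2/(4\Lambda-4\|N\|)$. Substituting $s=\chi(N)/(4\Lambda)$ shows that both the value at this $s$ and the maximum over $R$ are of the form
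$$3\Lambda+\operatorname{tr}N+\frac{\|\chi(N)\|^2}{4\Lambda}\big(1+O(\|N\|/\Lambda)\big). \tag{A.8}$$
For $N=N_\mu$ this $s$ gives $R_{b(\mu)}$. By (A.7), the expression (A.8) then equals
$$3\Lambda-\omega\Phi(\mu)+O\big(\omega\,\delta(mH)^3/\Lambda\big).$$
For large $m$ the error is below $\omega/1000$. This proves item 2.

For item 1 it remains to exclude all other bijections. Note that $G(I,y_\mu)=3\Lambda-\omega a(\mu)\ge3\Lambda-m^{-3}$, and recall that $-2G$ is the sum of squared distances up to a constant.

Suppose some $o_i$ is not matched to $o_i'$. Comparing norms, the sum of squared distances is at least $(m^6-O(m^3))^2$ for every rotation. For $(I,y_\mu)$ it is $O(m^6)$, so such a bijection is not optimal.

Suppose the anchors are matched correctly but the rest is not legal. Then $M_y=\Lambda I+N$ with $\|N\|=O(m^4)$. Before the displacements, the sum of squared distances on the paths exceeds that of a legal bijection by at least $m^{-2}$. Hence
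$$\operatorname{tr}N\le-\tfrac12m^{-2}+O(m^2\delta H)=-\tfrac12m^{-2}+O(m^{-3}).$$
The last term of (A.8) is $O(m^{-4})$. So $\max_RG(R,y)\le3\Lambda-\frac14m^{-2}$, and this bijection is not optimal either. ∎

### A.3 Proof of Theorem 4

We first convert paths into matchings in the standard way. Given an acyclic graph, add a source joined to all entries and a sink joined from all exits. Split every other vertex $v$ into $v^{\rm in}$ and $v^{\rm out}$, joined by an edge. All these new edges have zero weights. Turn each arc $uv$ into the edge $u^{\rm out}v^{\rm in}$. Since there are no directed cycles, the perfect matchings correspond to the entry-to-exit paths, with the same weights.

We then apply Lemma 6 and divide all coordinates by $30m^6$. The clouds lie in the unit cube, and their separation is at least $1/(60m^7)\ge n^{-8}$. A difference of $\omega$ in $G$ becomes a difference of
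$$\epsilon_0=\frac{2\omega}{n(30m^6)^2}\ge(mH)^{-O(1)}$$
in $E$. Below we keep the units of Lemma 6.

**Part (a).** Use $\Gamma_k(2^k,2^k+1)$ with $B=2^k$, and take $\epsilon=\epsilon_0/50$. Then $m$ and $n$ are $2^{\Theta(k)}$, while $H$ and $1/\epsilon$ are $2^{O(k^2)}$. By Lemmas 5 and 6, $\max G\le3\Lambda+\omega/1000$. Also, for $Z=0,\dots,2^{k^2}$ there are distinct bijections $y_Z$ with
$$G(R_Z,y_Z)\ge3\Lambda-\omega/1000 .$$
The open balls $\mathcal B_Z$ of angular radius $\vartheta=\delta/(4\Lambda)$ around the rotations $R_Z$ are disjoint.

Suppose a black-box algorithm stops after fewer than $2^{k^2}/2$ evaluations. Then for some $Z$, the bijection $y_Z$ was never listed, and neither a queried rotation nor the output lies in $\mathcal B_Z$. Add one more correspondence $y'$ to the family, with
$$G(R,y')=G(R,y_Z)-\frac\Lambda4\big(3-\langle R,R_Z\rangle\big)+\frac\omega{40}.$$
Its matrix is $M'=M_{y_Z}+\frac\Lambda4R_Z$, and the constants are absorbed in $c_{y'}$. The least singular value of $M_{y_Z}$ is at least $\Lambda-1$, so
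$$\|M'\|_{(2)}\le\|M_{y_Z}\|_{(2)}+\Lambda/2\le\|M_{y_Z}\|_*\le\|P\|\|Q\| .$$
Thus the algorithm must also be correct for the enlarged family.

Outside $\mathcal B_Z$ we have
$$\frac\Lambda4\big(3-\langle R,R_Z\rangle\big)\ge\frac\Lambda2(1-\cos\vartheta)\ge\frac{\Lambda\vartheta^2}8=\frac\omega{32}.$$
There $y'$ is strictly worse than $y_Z$, which was never listed. So every answer the algorithm received is still valid, and it outputs the same rotation. The value at that rotation is at most $3\Lambda+\omega/1000$, whereas
$$G(R_Z,y')\ge3\Lambda-\omega/1000+\omega/40 .$$
The difference exceeds $\omega/50$, a contradiction. Hence at least $2^{k^2}/2=n^{\Omega(\log n)}$ evaluations are needed.

We also verify the two remarks made after the theorem. By items 1 and 3 of Lemma 6, every optimal bijection has a matrix within distance $1$ of $\Lambda I$. It therefore has a unique, non-degenerate optimal rotation. Next, noise of level $\sigma=\epsilon/n$ changes all energies by $o(\epsilon)$ with probability tending to one. The argument above tolerates such a change, so its bound, which is $\sigma^{-\Omega(1)}$, persists.

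**Part (b).** Let $k\ge2$, and take a graph on $\{0,\dots,V-1\}$ with at least one edge. Add isolated vertices if necessary so that $V\ge2^{k+1}$. By Bertrand's postulate there are distinct primes $\alpha_0,\dots,\alpha_k$ in $(V,V^2]$. We use Lemma 5 with $B=V$.

For each pair $1\le i<j\le k$, form a block consisting of $\Gamma_{2k}(\alpha_0,\alpha_i)$ followed by $\Gamma_{2k}(\alpha_j,\alpha_0)$. Join exit $u$ of the first to entry $v$ of the second exactly when $u$ and $v$, as least non-negative residues, are adjacent vertices. Place the blocks in series, joining all exits of each block to all entries of the next. All joining arcs have zero weights. Finally, multiply every weight $a$ by $T=k(k-1)$, the number of copies used. Entry-to-exit paths exist, by item 2 of Lemma 5.

Suppose a path has $b$-weights $Z_1,\dots,Z_T$ in the $T$ copies. Then
$$\Phi\ge T\sum_lZ_l^2-\Big(\sum_lZ_l\Big)^2\ge0 .$$
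If $\Phi=0$, all the $Z_l$ equal one integer $Z$. The joining arcs then show that the residues $Z\bmod\alpha_i$, for $1\le i\le k$, form a clique.

Conversely, by the Chinese remainder theorem, the vertices of a $k$-clique are the residues of some $Z$ with $0\le Z<\alpha_1\cdots\alpha_k\le V^{2k}$. Item 2 of Lemma 5 then gives a path with $\Phi=0$.

So $\min\Phi=0$ if there is a $k$-clique, and $\min\Phi\ge1$ otherwise. By Lemma 6, approximating $F^*$ within $\epsilon_0/4$ distinguishes the two cases. The construction time, the input length and $\log(1/\epsilon_0)$ are all at most $2^{O(k)}V^{O(1)}$. ∎
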